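# Exceptional homogeneous spaces and vector bundles on del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a del Pezzo surface of degree $9-r$, where $4\le r\le 7$, over a field $k$ of characteristic $0$. Serganova and Skorobogatov [SS] describe the universal torsors over $X$ by means of a homogeneous space $G/P$ of type $A_4$, $D_5$, $E_6$ or $E_7$. Let $Y$ be the quotient of a suitable open subset of $G/P$ by a maximal torus, and let $Y_\sigma$ be its twist by the Galois action $\sigma$ on the exceptional curves of $X$.

In degree 5 one has $X=Y_\sigma$, which explains the theorem of Enriques and Swinnerton-Dyer ([Sk], 3.1). In lower degrees $Y_\sigma$ is much larger than $X$. It is proved in [SS] that $X$ embeds into $Y_\sigma$ if $X(k)\ne\emptyset$, and that the converse holds in degree 4.

Here we identify $Y_\sigma$ in terms of $X$, without assuming a rational point or a universal torsor. Let $M_n$ be the moduli space of simple semistable sheaves on $X$ of rank $n$ with $c_1=0$ and $c_2=n$. Thus $M_1=X$. The equality $X=Y_\sigma$ turns out to be the first case of a statement about $M_{r-3}$ (Theorem 4.1).

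* For every del Pezzo surface of degree 4, the space $M_2$ is $k$-birational to $Y_\sigma$, the twisted torus quotient of the spinor tenfold.
* For every smooth cubic surface, $M_3$ is $k$-birational to a double cover of $Y_\sigma$, the twisted torus quotient of the Cayley plane.

The preceding space $M_{r-4}$ governs the embeddings of $X$ into $Y_\sigma$. This settles whether the rational point in the main theorem of [SS] is needed. For cubic surfaces it is necessary as well as sufficient (Theorem 4.3), whereas in degree 2 it is not necessary (Proposition 4.4). For cubic surfaces we use the Cassels–Swinnerton-Dyer conjecture, proved by Alexeev and Schreieder [AS] after work of Coray and Voisin.

These results fall short of the main open problem on the geometry of these torsors. Colliot-Thélène and Sansuc asked whether a universal torsor with a $k$-point is $k$-rational. The answer is yes in degree 4 [TZ] and no in degrees 2 and 1 [STZ]. We do not settle the case of cubic surfaces.

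The tools are classical. Jumping curves go back to Barth [B], and the determinants used below are the semi-invariants of Schofield [Sc]. The bundles, twisted by $-K_X$, have been studied as Ulrich bundles in [CH], [CKM] and [MP]; the last paper obtains them by pulling back from the plane, as we do.

Section 1 constructs the coordinates of the map from $M_n$. Section 2 compares their relations with the equations of $G/P$. Section 3 computes the degree of the map, and Section 4 treats non-split surfaces.

## 1. Theta functions of matrix points

From now on $r=5$, $6$ or $7$. We write $U$ for the complement in $X$ of the exceptional curves. In this section we work over $\bar k$.

Fix a contraction $\pi:X\to\mathbb P^2$ of curves $E_1,\dots,E_r$ to points $P_1,\dots,P_r$. The bundles $\mathcal O(-1)$ and $\Omega(1)$ on $\mathbb P^2$ and their pull-backs to $X$ are denoted by the same symbols. A non-zero vector $x\in\bar k^3=H^0(\mathbb P^2,\Omega(2))$ gives the Koszul sequence
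$$0\to\mathcal O(-1)\xrightarrow{\ x\ }\Omega(1)\to I_x\to0 .$$
Replacing the coordinates of $x$ by $n\times n$ matrices $A=(A_0,A_1,A_2)$, we obtain a map
$$\mathcal O(-1)^n\xrightarrow{\ A\ }\Omega(1)^n. \tag{1}$$
Let $\mathcal F_A$ be its cokernel on $X$. We also fix a vector $x_0$ representing a point of $U$.

Let $Q$ be a coherent sheaf supported on a curve in $X$, with $H^0(Q)=H^1(Q)=0$. Let $d$ be the degree of $\pi_*c_1(Q)$. Both $\mathcal O(-1)$ and $\Omega(1)$ are subbundles of $\mathcal O^3$, so their tensor products with $Q$ have no sections. By Riemann–Roch, the linear map
$$B(x):H^1(Q\otimes\mathcal O(-1))\to H^1(Q\otimes\Omega(1))$$
is then a $d\times d$ matrix of linear forms in $x$. Write $B_0,B_1,B_2$ for its coefficients.

If $x$ is none of the $P_i$, then $B(x)$ is invertible exactly when $I_x\otimes^LQ$ is acyclic, that is, when $x$ is outside the support of $Q$. When $x_0$ is outside the support, put
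$$\theta_Q(A)=\det\Big(\sum_j A_j\otimes B_j\Big)\Big/\det B(x_0)^n .$$
This polynomial is multiplicative for block sums of triples. It is also multiplicative for extensions of sheaves $Q$, since an extension makes $B$ block triangular.

For an exceptional curve $l$ we write $\theta_l$ for the polynomial attached to $Q=\mathcal O_l(-1)$. Then $\theta_{E_i}=1$. For the other curves and $n=1$, the form $\theta_l$ has the same degree and the same zeros as the equation of $\pi(l)$. Hence it is that equation, normalized at $x_0$.

Let $c:X\to\mathbb P^1$ be a conic bundle. Choose a coordinate $s$ with $c(x_0)=\infty$. Let $l_i+l_i'$ be the singular fibre over $s=a_i$, for $i=1,\dots,r-1$.

**Proposition 1.1** *There is a polynomial $\varphi_c(A,s)$ of degree at most $n$ in $s$ such that*
$$\varphi_c(A,a_i)=\theta_{l_i}(A)\,\theta_{l_i'}(A),\qquad i=1,\dots,r-1 .$$
*For general $A$, the divisor $J_c$ of $\varphi_c(A,\cdot)$, viewed as a binary form of degree $n$, depends only on $c$ and the sheaf $\mathcal F_A$.*

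*Proof* Let $N=\mathcal O(-D)$, where $D$ is a section of $c$. On a smooth fibre $N$ has degree $-1$. On a singular fibre it is an extension of $\mathcal O_{l_i}(-1)$ and $\mathcal O_{l_i'}(-1)$, in some order. So $N$ is acyclic on every fibre.

It follows that $R^1c_*(N\otimes\mathcal O(-1))$ and $R^1c_*(N\otimes\Omega(1))$ are vector bundles of equal rank, compatible with base change. The determinant of the map induced by (1) is a section of $\mathcal M^n$, for a line bundle $\mathcal M$ independent of $n$.

For $n=1$ and $A=x_0$, the cokernel of the induced map is $R^1c_*(N\otimes I_{x_0})$. It has length one and is supported at $\infty$. Hence $\mathcal M=\mathcal O(1)$. Dividing by the $n$-th power of the section given by $x_0$, we obtain $\varphi_c$. Its values at the $a_i$ follow from multiplicativity.

For general $A$ the map (1) is injective and no $\theta_l(A)$ vanishes. Then $J_c$ is the divisor of the torsion sheaf $R^1c_*(\mathcal F_A\otimes N)$, and it avoids the $a_i$. Away from the $a_i$ any two choices of $N$ are isomorphic locally over the base. QED

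## 2. The equations of the homogeneous space

We use the notation of [SS]. The cone $(G/P)_a$ lies in a minuscule representation $V$, whose coordinates $v_l$ are labelled by the exceptional curves. The torus $T$ is generated by a maximal torus of $G$ and the scalars. The diagonal torus of $\mathrm{GL}(V)$ is $S$, and $R=S/T$. The superscript $\times$ means that all coordinates are non-zero. The Weyl group acts on $V^\times/T$ preserving $Y^\times=(G/P)_a^\times/T$, which defines the twists by $\sigma$. The character group of $R_\sigma$ is $\bar k[U]^*/\bar k^*$.

Let $\mathcal T\subset (G/P)_a$ be the universal torsor over $X_{\bar k}$ constructed in [SS]. We need three facts from that paper.

(a) For each conic bundle, the ideal of $(G/P)_a$ contains a form $\sum_i\kappa_iv_{l_i}v_{l_i'}$ with all $\kappa_i\ne0$. These forms define $(G/P)_a$, together with quadrics of weight zero when $r=7$ ([SS], Section 1).

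(b) For a suitable $t\in\mathcal T^\times$, every coordinatewise product of $r-3$ points of $t^{-1}\mathcal T^\times$ lies in $t^{-1}(G/P)_a^\times$ ([SS], Prop. 3.1).

(c) The variety of dilatations $\mathcal Z=\{z\in S: z\mathcal T\subset(G/P)_a\}$ is a $\mathbb G_m$-torsor over an open subset of the homogeneous cone for the preceding root system. It is therefore smooth and irreducible. Its dimension is $8$, $12$, $18$ for $r=5,6,7$ ([SS], Lemma 2.2).

We take $x_0$ to be the image of $t$.

**Lemma 2.1** *The relations among the classes of exceptional curves in $\operatorname{Pic}X_{\bar k}$ are generated by the relations $l_i+l_i'=l_j+l_j'$ coming from conic bundles.*

*Proof* Let $L_{ij}$ be the line through $P_i$ and $P_j$. The curves $L_{12},E_1,\dots,E_r$ form a basis of the Picard group. It is enough to express every exceptional curve through them using the stated relations.

The relations $L_{ij}+E_j=L_{ih}+E_h$ deal with the lines. The conic $C_{12345}$ satisfies $C_{12345}+E_5=L_{12}+L_{34}$. For $r=7$, the cubic $C$ singular at $P_1$ satisfies $C+E_7=L_{12}+C_{13456}$. The remaining curves are obtained by permuting indices. QED

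Let $\mathcal P_n$ be the variety of homomorphisms $\bar k[U]^*\to\mathbb G_m$ that raise constants to the $n$-th power. It is a $k$-torsor under $R_\sigma$. There are multiplication maps $\mathcal P_m\times\mathcal P_n\to\mathcal P_{m+n}$, and evaluation of functions maps $U$ to $\mathcal P_1$.

**Definition 2.2** *A point $p\in\mathcal P_n$ belongs to $Y_n$ if for every conic bundle $c$ on $X_{\bar k}$ there is an effective divisor $J$ of degree $n$ on $\mathbb P^1\setminus\{a_1,\dots,a_{r-1}\}$ such that $p(u\circ c)=u(J)$ for every unit $u$ on this curve.*

Normalizing units at $x_0$ identifies $\mathcal P_n$ with $S/T$ over $\bar k$. The condition then says that the numbers $v_{l_i}v_{l_i'}$ are the values at the $a_i$ of a polynomial of degree at most $n$. By Lagrange interpolation this means
$$\sum_{i=1}^{r-1}\frac{a_i^{\,m}\,v_{l_i}v_{l_i'}}{\prod_{j\ne i}(a_i-a_j)}=0,\qquad 0\le m\le r-3-n. \tag{2}$$
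Thus $Y_n$ is closed, and we give it the reduced structure. Its definition is Galois invariant, so it is defined over $k$.

For $n=r-3$ there is exactly one equation for each conic bundle, as there is for $G/P$.

**Theorem 2.3** (i) *There is a unique isomorphism of $R_\sigma$-torsors $\mathcal P_{r-3}\to(V^\times/T)_\sigma$ that maps $Y_{r-3}$ onto $Y_\sigma^\times$.*

(ii) *We have $Y_{r-4}=\{z\in\mathcal P_{r-4}: zU\subset Y_{r-3}\}$. This variety is smooth and geometrically integral, of dimension $2$, $5$, $10$ for $r=5,6,7$.*

*Proof* (i) First work over $\bar k$. Take points of $t^{-1}\mathcal T^\times$ over $x_1,\dots,x_{r-3}\in U$, and let $v$ be their product. The vector $(v_{l_i}v_{l_i'})_i$ is proportional to $\big(\prod_j(a_i-c(x_j))\big)_i$. As the $x_j$ vary, these vectors span the hyperplane (2) for $n=r-3$. By (a) and (b), the quadric of $t^{-1}(G/P)_a$ attached to $c$ is therefore (2).

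These quadrics define $(G/P)_a^\times$ in $V^\times$. Only $r=7$ needs an argument. Write $v=(v_0,v_1,v_2,v_3)$ according to the grading $56=1+27+27+1$, and suppose that $v\in V^\times$ satisfies the quadrics. There is a point $v'$ of $(G/P)_a$ with the same $v_0$ and $v_1$, given by the exponential map of [SS]. The 27 quadrics involving $v_0$ show that $v_2=v_2'$. Any quadric involving $v_3$ then shows that $v_3=v_3'$, since the coordinates of $v_1$ are non-zero.

This gives the required isomorphism over $\bar k$. Suppose that $g\in S$ preserves $(G/P)_a^\times$. Then $g$ preserves each hyperplane (2), so $g_{l_i}g_{l_i'}$ is independent of $i$. By Lemma 2.1, $g\in T$. Hence the isomorphism is unique. Its Galois conjugates have the same property, so it descends to $k$.

(ii) Put $w_i=z_{l_i}z_{l_i'}$. The inclusion $zU\subset Y_{r-3}$ says that $\big(w_i(a_i-s)\big)_i$ satisfies the equation with $m=0$ for almost all $s$. This is equivalent to the equations with $m=0,1$ for $w$. So $Y_{r-4}$ is geometrically a translate of $\mathcal Z/T$, and we apply (c). QED

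## 3. The degree of the theta map

Semistability is meant in the sense of Gieseker, with respect to $-K_X$. The space $M_n$ is an algebraic space over $k$, and the corresponding stack of simple sheaves is a $\mathbb G_m$-gerbe over it. Since our statements are birational, $M_n$ may be replaced by a dense open subscheme.

**Lemma 3.1** *The space $M_n$ is smooth and geometrically irreducible of dimension $n^2+1$. Over $\bar k$, the map $A\mapsto\mathcal F_A$ identifies it birationally with the quotient of the space of triples by $\mathrm{GL}_n\times\mathrm{GL}_n$.*

*Proof* The case $n=1$ is clear. Let $n\ge2$, and let $F$ be a fibre of a conic bundle. Walter ([W], Prop. 2) proves that the stack of torsion-free sheaves with fixed rank and Chern classes that satisfy $\operatorname{Ext}^2(\mathcal F,\mathcal F(-F))=0$ is smooth and irreducible.

This Ext group is dual to $\operatorname{Hom}(\mathcal F,\mathcal F(K+F))$, which vanishes for semistable $\mathcal F$. Indeed, for $r\le6$ the target has smaller slope. For $r=7$ the slopes are equal, but $\chi(\mathcal F(K+F))=-n<0=\chi(\mathcal F)$. Similarly $\operatorname{Ext}^2(\mathcal F,\mathcal F)=0$. So $M_n$ is smooth and irreducible of dimension $1-\chi(\mathcal F,\mathcal F)=n^2+1$, provided it is non-empty.

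For a general diagonal triple, $\mathcal F_A$ is a direct sum of ideal sheaves of points, and so is semistable. By openness, $\mathcal F_A$ is semistable for general $A$.

The pair $(\mathcal O(-1),\Omega(1))$ is a strong exceptional pair. Hence homomorphisms between the sheaves $\mathcal F_A$ are the same as homomorphisms between the triples, viewed as representations of the Kronecker quiver. A general triple has only scalar endomorphisms. So the general orbits inject into $M_n$, and they depend on $3n^2-(2n^2-1)=n^2+1$ parameters. QED

**Lemma 3.2** *The map $A\mapsto(\theta_l(A))_l\in S/T$ induces a rational map $\theta:M_n\dashrightarrow Y_n$ defined over $k$.*

*Proof* Let $p_A\in\mathcal P_n$ be the image of a general $A$. Proposition 1.1 gives $p_A(u\circ c)=u(J_c)$, so $p_A\in Y_n$. By Lemma 2.1 these values determine $p_A$. The divisors $J_c$ depend only on $\mathcal F_A$, and their formation commutes with Galois conjugation. QED

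**Theorem 3.3** *The map $\theta:M_n\dashrightarrow Y_n$ is birational for $n=2$ and $r=5,6$. It is dominant of degree two for $n=3$ and $r=5,6,7$.*

*Proof* We may work over $\bar k$. In all these cases $Y_n$ is irreducible of dimension $n^2+1$. This follows from Theorem 2.3, except for $(r,n)=(5,3)$, where $Y_3=\mathcal P_3$ has dimension $10$.

It remains to compute the index in $\bar k(M_n)$ of the field $K$ generated by the functions pulled back from $\mathcal P_n$. Since $\theta_{E_i}=1$, this field is generated by the ratios $\theta_l/\theta_{L_{12}}^{\deg\pi(l)}$.

Put $f_A(y)=\det(y_0A_0+y_1A_1+y_2A_2)$, a form of degree $n$ on the dual plane. Up to a constant, $\theta_{L_{ij}}(A)$ is the value of $f_A$ at the point $L_{ij}$.

The line dual to $P_i$ contains $r-1>n$ of these points. A form of degree $n$ vanishing at all of them thus vanishes on $r$ lines, and so is zero. Hence the $\theta_{L_{ij}}$ span the same space of polynomials as the coefficients of $f_A$.

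By Lemma 3.1, $\bar k(M_n)$ is the field of fractions of degree zero of the ring of $\mathrm{SL}_n\times\mathrm{SL}_n$-invariants of triples.

Let $n=2$. This is the ring of $\mathrm{SO}_4$-invariants of three vectors. It is generated by their scalar products, which are the coefficients of $f_A$. So $K=\bar k(M_2)$.

Let $n=3$. By [DD], the ten coefficients of $f_A$ and one invariant $h$ of degree $6$ are algebraically independent. The ring of invariants is free over $\bar k[f,h]$ with basis $1,q$, where $q$ has degree $9$. Thus the field $K'$ of fractions of degree zero of $\bar k[f,h]$ has index two in $\bar k(M_3)$.

Let $l$ be an exceptional curve whose image in the plane is a conic. Then $\theta_l$ has degree $6$, so
$$\theta_l=\lambda h+(\text{a quadratic form in the coefficients of }f_A).$$
We claim that $\lambda\neq0$.

Here $B(x)$ is a $2\times2$ matrix whose determinant is a non-degenerate quadratic form. After multiplying by an invertible matrix and changing the coordinates $x$, we may assume that $B_0,B_1,B_2$ are the Pauli matrices. Let $A_j$ be the action of $B_j/2\in\mathfrak{sl}_2$ in the adjoint representation. Then $f_A=0$. On the other hand, $\sum A_j\otimes B_j$ acts on the two irreducible summands of the tensor product by $1$ and $-2$. So $\theta_l(A)\ne0$, which proves the claim.

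It follows that the lines and conics generate $K'$. For $r=7$ there are also the cubics $C$. The conic bundle with fibre $C+E_7$ has five other singular fibres, each consisting of a line and a conic. By Proposition 1.1, $\theta_C$ is a linear combination of the corresponding five products. Hence $K=K'$ in all cases. QED

*Remark* Block sums of triples correspond to the multiplication $\mathcal P_m\times\mathcal P_n\to\mathcal P_{m+n}$. The products of $r-3$ points in (b) are thus the diagonal triples. A general dilatation of $\mathcal T$ into $G/P$ consists in adding a fixed triple of size $r-4$.

## 4. Non-split del Pezzo surfaces

Theorems 2.3 (i) and 3.3, with $n=r-3$, give the following.

**Theorem 4.1** *Let $X$ be a del Pezzo surface over a field $k$ of characteristic $0$.*

(i) *If $X$ has degree $4$, then $M_2$ is $k$-birational to $Y_\sigma$.*

(ii) *If $X$ has degree $3$, there is a dominant rational map $M_3\dashrightarrow Y_\sigma$ of degree two defined over $k$.*

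**Corollary 4.2** *For a del Pezzo surface of degree $4$, the space $M_2$ is $k$-unirational, even if $X(k)=\emptyset$. Its $k$-birational type depends only on the Galois action on the sixteen lines.*

*Proof* The variety $Y_\sigma$ depends only on $\sigma$. By [SS], Lemma 4.2, which rests on the theorem of Gille and Raghunathan, it is dominated by the split cone $(G/P)_a$. QED

Call a $k$-embedding $X\hookrightarrow Y_\sigma$ *admissible* if each divisor $v_l=0$ cuts out the exceptional curve $l$ with multiplicity one. These are the embeddings of [SS], Theorem 4.4.

An admissible embedding induces the identity on $\bar k[U]^*/\bar k^*$. Its restriction to $U$ is therefore multiplication by a $k$-point $z$ of $\mathcal P_{r-4}$ with $zU\subset Y_{r-3}$. Conversely, such a point is given over $\bar k$ by an element of $\mathcal Z$, so the map on $U$ extends to an admissible embedding of $X$. By Theorem 2.3 (ii), admissible embeddings are in bijection with $Y_{r-4}(k)$.

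**Theorem 4.3** *Let $X$ be a smooth cubic surface over a field $k$ of characteristic $0$. The variety of admissible embeddings of $X$ into $Y_\sigma$ is $k$-birational to $M_2$. An admissible embedding exists if and only if $X(k)\ne\emptyset$.*

*Proof* The first statement is Theorem 3.3 for $(r,n)=(6,2)$. If $X(k)\neq\emptyset$, an admissible embedding exists by [SS], Theorem 4.4.

For the converse put $F=k(Y_2)=k(M_2)$. The generic point of $M_2$ corresponds to a sheaf $\mathcal F$ of rank two on $X_F$, twisted by a class $\beta\in\operatorname{Br}F$.

The determinant of $\mathcal F$ is geometrically trivial. Its global sections form a one-dimensional vector space twisted by $2\beta$, so $2\beta=0$. Hence $\beta$ is split by an extension $F'/F$ whose degree is a power of $2$.

Over $F'$ the sheaf $\mathcal F$ is untwisted, and $c_2(\mathcal F)$ is a zero-cycle of degree $2$. Its push-forward to $X_F$ has degree prime to $3$. By [AS], Theorem 1.2, a cubic surface with a point of degree prime to $3$ has a rational point. So $X(F)\ne\emptyset$.

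We thus have a rational map $Y_2\dashrightarrow X$ over $k$. The source is smooth by Theorem 2.3 (ii), and the target is proper. By the Lang–Nishimura lemma, $Y_2(k)\ne\emptyset$ implies $X(k)\ne\emptyset$. QED

In degree 2 the relevant rank is three, and a point of degree three is enough. Surfaces of degree 2 with a point of odd degree and no rational point are known, see [KM]. We include an example for completeness.

**Proposition 4.4** *Let $X$ have degree $2$. If $U$ has a closed point of degree $3$, then $X$ has an admissible embedding into $Y_\sigma$. There are such surfaces without rational points.*

*Proof* The product of the three conjugate points is a $k$-point of $Y_3$. This proves the first statement.

Let $C$ be the real curve $x^4+y^4+z^4=0$, and let $k_0$ be the function field of $\operatorname{Sym}^3C$. This threefold is geometrically birational to an abelian variety, so every rational map from it to $C$ is constant. Since $C(\mathbb R)=\emptyset$, we get $C(k_0)=\emptyset$. The tautological divisor is a point of degree $3$ on $C_{k_0}$, and it lies on no bitangent.

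Let $k=k_0((\tau))$, and let $X$ be the surface
$$\tau w^2=x^4+y^4+z^4 .$$
The point just constructed, with $w=0$, lies in $U$. If $(x,y,z)$ is a primitive vector over $k_0[[\tau]]$, the right-hand side is a unit, whereas the left-hand side is zero or has odd valuation. So $X(k)=\emptyset$. QED
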